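\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Fc}{\bar{\mathbb{F}}_p}
\newcommand{\Enr}{E^{\mathrm{nr}}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Splitting Galois extensions of Lubin-Tate spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P43; Secondary 13B05, 55P60, 55N22}
\keywords{Galois extensions, separable closure, Lubin-Tate spectra,
Bousfield localisation}

\begin{abstract}
Let $\Enr_n$ be the Lubin-Tate spectrum of height $n$ with residue field
$\Fc$. Baker and Richter proved that for odd $p$ its only connected finite
Galois extension is $\Enr_n$ itself. We give a short proof in which an
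algebra map from the extension back to $\Enr_n$ is obtained by localising
and inverting one element. Dualisability and finite generation play no
part, so the same proof works $K(n)$-locally. A count involving a Sylow
subgroup extends it to the prime~$2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a height $n\geq1$. The Lubin-Tate spectrum $\Enr_n$
is a commutative $S$-algebra~\cite{GH} with coefficient ring
\[
\pi_*(\Enr_n)=W\Fc[[u_1,\ldots,u_{n-1}]][u^{\pm1}],
\qquad |u_i|=0,\quad |u|=-2.
\]
It is the connected $K(n)$-local pro-Galois extension of $E_n$ which
enlarges the residue field from $\mathbb{F}_{p^n}$ to $\Fc$,
see~\cite[section~5.4]{R}. Rognes conjectured that it cannot be enlarged
further by a connected finite Galois extension. For odd primes this is
the main result of Baker and Richter~\cite[theorems~1.1 and~5.1]{BR},
and our purpose is to give a simpler proof of it.

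\begin{thm}\label{thm:main}
Let $p$ be odd and let $G$ be a finite group. Every $G$-Galois extension
$B$ of $\Enr_n$ is weakly equivalent to $\prod_G\Enr_n$ as a commutative
$\Enr_n$-algebra. In particular, $B$ is not connected unless $G$ is
trivial. Thus $\Enr_n$ is separably closed, and in this sense it is a
maximal connected Galois extension of $E_n$.
\end{thm}

In Sections~\ref{sec:two} and~\ref{sec:local} we obtain the same
conclusion at $p=2$ and in the $K(n)$-local setting. These statements are
known too. Mathew showed that the Galois theory of any even periodic
$E_\infty$-ring with regular Noetherian $\pi_0$ is
algebraic~\cite[theorem~6.29 and remark~6.30]{M}, and he treated the
$K(n)$-local category in~\cite[section~10]{M}. When $2$ is invertible,
Naumann and Pol extended the first of these results to separable
commutative algebras with perfect underlying
module~\cite[theorem~10.7]{NP}.

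Those proofs start from the finiteness of $B$ as a module, which for
Galois extensions is a theorem of Rognes~\cite[proposition~6.2.1]{R}.
They use it to show that $\pi_*(B)$ is flat or to compute its reduction
modulo the maximal ideal, and then appeal to the theory of separable
algebras. The $K(n)$-local case needs a further finiteness theorem,
see~\cite[section~7]{BR}.

We use instead the principle that a torsor with a point is trivial. Let
$K$ be the residue field of $\Enr_n$ and let $L$ be Bousfield
localisation at $K$. The $K$-homology of $B$ is a product of copies of
$\pi_*(K)$. If $b\in\pi_0(LB)$ is any lift of a primitive idempotent,
then
\[
B\lra L\bigl((LB)[b^{-1}]\bigr)\simeq\Enr_n
\]
is the required point. The element $b$ need not be idempotent. So we need
no dualisability, flatness, separability theory, Bockstein spectral
sequence or Hensel's lemma, and from the Galois theory of ring spectra we
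use only the definition.

The passage to $K$, the non-vanishing argument in Lemma~\ref{lem:reduce}
and the use of the fact that odd classes square to zero all come
from~\cite{BR}. Lemma~\ref{lem:lift} is a weak form of a standard
evenness argument, compare~\cite[proposition~8.4]{HS}. Maps from
commutative algebras to Lubin-Tate spectra are the subject of the much
deeper chromatic Nullstellensatz of Burklund, Schlank and
Yuan~\cite{BSY}, which we do not use.

Our conventions are those of~\cite{R,BR}. Let a finite group $G$ act on a
commutative $A$-algebra $B$ by $A$-algebra maps. Then $B/A$ is
\emph{$G$-Galois} if the canonical maps
\[
i\colon A\lra B^{hG},
\qquad
h\colon B\wedge_AB\lra\prod_GB
\]
are weak equivalences. Here the $g$-th component of $h$ applies $g$ to
the second factor and then multiplies, so $h$ is a map of $B$-algebras
for the action on the first factor. Faithfulness is not assumed. If $i$
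and $h$ are only required to be $X$-equivalences, we speak of an
\emph{$X$-local} $G$-Galois extension. A commutative $S$-algebra is
\emph{connected} if it is not a product of two non-trivial ones.

\section{The spectrum $\Enr_n$ and its residue field}\label{sec:setup}

We write $E=\Enr_n$, $k=\Fc$ and $u_0=p$. All constructions are derived,
and unlabelled smash products are taken over $E$. Put
\[
K=E/u_0\wedge\cdots\wedge E/u_{n-1},
\qquad
K_*M=\pi_*(K\wedge M).
\]
Then $K$ is a finite cell $E$-module, and $K_*=\pi_*(K)=k[u^{\pm1}]$
because $u_0,\ldots,u_{n-1}$ is a regular sequence. We quote two general
facts about a commutative $S$-algebra $R$.

\begin{enumerate}
\item[(A)]
If $\pi_*(R)$ is even and $x\in\pi_0(R)$ is not a zero divisor, then
$R/x$ has an associative unital product in the homotopy category of
$R$-modules. It can be chosen commutative if $2$ is invertible in
$\pi_0(R)$. See~\cite[proposition~3.1]{St}.
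\item[(B)]
The Bousfield localisation of a commutative $R$-algebra at any $R$-module
can be realised by a map of commutative $R$-algebras. In particular, for
$b\in\pi_0(R)$ the map from $R$ to the telescope $R[b^{-1}]$ can be so
realised. See~\cite[theorem~VIII.2.2 and section~VIII.4]{EKMM}.
\end{enumerate}

By (A), $K$ is an associative ring object in the homotopy category of
$E$-modules, and we take it to be commutative when $p$ is odd. So for a
commutative $E$-algebra $B$, $K_*B$ is a $K_*$-algebra which receives a
ring map from $\pi_*(B)$, and it is graded commutative when $p$ is odd.
Since $K_*$ is a graded field, both sides of the K\"unneth map
\[
K_*M\otimes_{K_*}K_*N\lra K_*(M\wedge N)
\]
are homology theories in $M$. They agree for $M=E$, so this map is an
isomorphism.

Let $L$ denote Bousfield localisation of $E$-modules at $K$. The ring
object $K$ is $K$-local, and hence so is $E$: by completeness of its
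coefficients, $E$ is the homotopy limit of the modules
$E/u_0^r\wedge\cdots\wedge E/u_{n-1}^r$, each of which is built from
finitely many copies of~$K$.

\section{Galois theory over the residue field}\label{sec:residue}

The next lemma applies in particular to ordinary Galois extensions of $E$.

\begin{lem}\label{lem:reduce}
Let $B/E$ be a $K$-local $G$-Galois extension and put $V=K_*B$. Then
$V\neq0$, and the following map of left $V$-modules is bijective:
\begin{equation}\label{eq:torsor}
V\otimes_{K_*}V\lra\prod_GV;
\qquad
v\otimes w\longmapsto(v\,g(w))_{g\in G}.
\end{equation}
\end{lem}
\begin{proof}
Smashing with the finite cell module $K$ preserves homotopy limits, so
$K\simeq K\wedge B^{hG}\simeq(K\wedge B)^{hG}$. Therefore
$K\wedge B\not\simeq*$. The map~\eqref{eq:torsor} is the K\"unneth
isomorphism followed by $K_*h$.
\end{proof}

\begin{lem}\label{lem:algebra}
In the situation of Lemma~\ref{lem:reduce}, suppose that $V$ is graded
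commutative and that its elements of odd degree square to zero. Then
$V\cong\prod_GK_*$ as a $K_*$-algebra.
\end{lem}
\begin{proof}
Let $\varphi\colon V\lra F_*$ be the quotient by a maximal homogeneous
ideal. Non-zero homogeneous elements of $F_*$ are invertible, so $F_*$
vanishes in odd degrees and $F_*=F_0[u^{\pm1}]$ for a field
$F_0\supseteq k$. Applying $F_*\otimes_V(-)$ to~\eqref{eq:torsor} gives
\[
F_*\otimes_{K_*}V\cong\prod_GF_*.
\]
Thus $V$ has finite dimension over $K_*$, so $F_0$ is finite over the
algebraically closed field $k$, and $F_*=K_*$. The displayed isomorphism
is now the algebra map $V\lra\prod_GK_*$ given by
$w\mapsto(\varphi(g(w)))_{g\in G}$.
\end{proof}

\section{Lifting from the residue field}\label{sec:lift}

In this section $p$ is arbitrary.

\begin{lem}\label{lem:lift}
If $M$ is a $K$-local $E$-module with $K_1M=0$, then $\pi_0(M)\lra K_0M$
is surjective.
\end{lem}
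\begin{proof}
Define $K$-local modules $M_0=M,M_1,\ldots,M_n\simeq K\wedge M$ by the
cofibre sequences
\[
M_j\xrightarrow{\;u_j\;}M_j\lra M_{j+1}.
\]
We show by downward induction that $\pi_1(M_j)=0$, the case $j=n$ being
the hypothesis. If $\pi_1(M_{j+1})=0$, then $u_j$ acts surjectively on
$\pi_1(M_j)$. On the other hand $E[u_j^{-1}]$ is $K$-acyclic, so
\[
\holim\bigl(M_j\xleftarrow{\;u_j\;}M_j\xleftarrow{\;u_j\;}\cdots\bigr)
\simeq F_E(E[u_j^{-1}],M_j)\simeq*.
\]
By the Milnor sequence, the corresponding tower of copies of $\pi_1(M_j)$
has limit zero. Its maps are surjective, so $\pi_1(M_j)=0$.

Periodicity now gives $\pi_{-1}(M_j)=0$, and hence every map
$\pi_0(M_j)\lra\pi_0(M_{j+1})$ is surjective.
\end{proof}

\begin{prop}\label{prop:point}
Let $B$ be a commutative $E$-algebra with $K_*B\cong\prod_GK_*$ as a
$K_*$-algebra. Then there is a map of commutative $E$-algebras
$f\colon B\lra C$ such that the unit $E\lra C$ is a weak equivalence.
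\end{prop}
\begin{proof}
Let $e\in K_0B=K_0(LB)$ be the idempotent of one of the factors. As
$K_1(LB)=0$, Lemma~\ref{lem:lift} provides a lift $b\in\pi_0(LB)$ of $e$.
By (B) we have maps of commutative $E$-algebras
\[
B\lra LB\lra(LB)[b^{-1}]\lra L\bigl((LB)[b^{-1}]\bigr)=C.
\]
Since $K_*(-)$ commutes with telescopes and is unchanged by $L$,
\[
K_*C\cong(K_*B)[e^{-1}]\cong K_*
\]
as $K_*$-algebras. So the unit $E\lra C$ is a $K$-equivalence between
$K$-local modules, and is therefore a weak equivalence.
\end{proof}

\section{Separable closure at odd primes}\label{sec:odd}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p$ is odd, $K_*B$ is graded commutative and its odd elements
square to zero. By Lemma~\ref{lem:algebra} we have
$K_*B\cong\prod_GK_*$, so Proposition~\ref{prop:point} gives a map
$f\colon B\lra C$ with $E\xrightarrow{\simeq}C$. The base change of $h$
along $f$ is a map of commutative $C$-algebras
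\[
C\wedge_Bh\colon C\wedge B\lra\prod_GC,
\]
and it is a weak equivalence because $h$ is one. Hence all the maps in
\begin{equation}\label{eq:split}
B\simeq E\wedge B\lra C\wedge B\xrightarrow{\;C\wedge_Bh\;}\prod_GC
\longleftarrow\prod_GE
\end{equation}
are weak equivalences of commutative $E$-algebras.
\end{proof}

\section{The prime $2$}\label{sec:two}

At $p=2$ the product on $K$ need not be commutative, and we use the group
action to exclude odd classes. The dimension count below appears
in~\cite[lemma~4.1]{BR}, where it is later combined with a fixed point
argument for the group of order~$2$. Projectivity over the group ring
allows us to deal with all finite groups at once.

\begin{lem}\label{lem:two}
Let $p=2$ and let $B/E$ be a $K$-local $G$-Galois extension. Then
$K_*B\cong\prod_GK_*$ as a $K_*$-algebra.
\end{lem}
\begin{proof}
Put $V=K_*B\neq0$. The left $V$-module $V\otimes_{K_*}V$ is free on a
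homogeneous $K_*$-basis of $V$, and it is finitely generated
by~\eqref{eq:torsor}. So the dimensions $d_0=\dim_kV_0\geq1$ and
$d_1=\dim_kV_1$ are finite. Using periodicity, \eqref{eq:torsor} consists
of isomorphisms
\[
(V_0\otimes_kV_0)\oplus(V_1\otimes_kV_1)\cong\prod_GV_0,
\qquad
(V_0\otimes_kV_1)\oplus(V_1\otimes_kV_0)\cong\prod_GV_1.
\]
They are equivariant if $G$ acts on the second tensor factors only, and
on the products by right translation of the index.

For these actions $\prod_GV_0$ is a free $k[G]$-module, and the first
isomorphism exhibits the representation $V_0$ as a direct summand of it.
Let $P$ be a Sylow $2$-subgroup of $G$. Then $V_0$ is projective over the
local ring $k[P]$, hence free, so $|P|$ divides $d_0$. The second
isomorphism gives $2d_0d_1=|G|d_1$. If $d_1\neq0$, then $|G|=2d_0$ is
divisible by $2|P|$, which is impossible. Thus $V_1=0$.

By Lemma~\ref{lem:lift}, $V_0$ is a quotient of the commutative ring
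$\pi_0(LB)$. So $V=V_0[u^{\pm1}]$ is commutative and even, and
Lemma~\ref{lem:algebra} applies.
\end{proof}

\begin{thm}\label{thm:two}
The conclusion of Theorem~\ref{thm:main} also holds for $p=2$.
\end{thm}
\begin{proof}
In Section~\ref{sec:odd} the parity of $p$ was used only to obtain
$K_*B\cong\prod_GK_*$, and Lemma~\ref{lem:two} supplies this.
\end{proof}

\section{The $K(n)$-local case}\label{sec:local}

For maps of $E$-modules, $K(n)$-equivalences and $K$-equivalences are the
same thing, compare~\cite[proposition~2.2]{Ho}. We recall the reason. The
module $N=K(n)\wedge_SE$ is a non-zero ring object over $E$, and
$u_0,\ldots,u_{n-1}$ map to zero in $\pi_0(N)$ by invariance of the ideal
they generate. So $K\wedge N$ is a non-empty wedge of suspensions of $N$.
As a module over the field object $K$, it is also a wedge of suspensions
of $K$. Hence $N$ and $K$ have the same acyclic $E$-modules, and
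$N\wedge M\simeq K(n)\wedge_SM$.

\begin{thm}\label{thm:local}
Let $p$ be any prime and $G$ any finite group. If $B/E$ is a $K(n)$-local
$G$-Galois extension, then $L_{K(n)}B\simeq\prod_GE$ as commutative
$E$-algebras. In particular, if $B$ is $K(n)$-local and $G$ is
non-trivial, then $B$ is not connected.
\end{thm}
\begin{proof}
Lemmas~\ref{lem:algebra} and~\ref{lem:two} apply to $B$, so
Proposition~\ref{prop:point} gives $f\colon B\lra C$ with
$E\xrightarrow{\simeq}C$. The cofibre $Z$ of $h$ is a $K$-acyclic
$B$-module, and therefore
\[
K\wedge(C\wedge_BZ)\simeq C\wedge_B(K\wedge Z)\simeq*.
\]
Thus all the maps in~\eqref{eq:split} are $K$-equivalences, and hence
$K(n)$-equivalences. The result follows because $\prod_GE$ is
$K(n)$-local.
\end{proof}

\end{document}
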